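\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{mainThm}{Theorem}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ig}{\operatorname{Ig}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\af}{\mathbb{A}_f}
\newcommand{\afp}{\mathbb{A}_f^p}

\title{Irreducible components of level $m$ strata on Shimura varieties}
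\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the loci in the Siegel modular variety in characteristic $p$ on which the polarised $p^m$-torsion is geometrically constant. We show that such a locus is irreducible unless it is contained in the supersingular locus, and that the same holds for the Igusa variety of trivialisations of the $p^m$-torsion. We characterise the supersingular strata by an explicit condition on the Dieudonn\'e module and express their number of components as a class number. As a corollary, the $p^m$-torsion of principally polarised abelian varieties over large finite fields follows a Cohen--Lenstra law with uniform relative error, outside the supersingular strata. The irreducibility of the strata extends to Shimura varieties of Hodge type with hyperspecial level at an odd prime.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
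\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}
In \cite{OortEO}, Oort stratifies the moduli space of principally polarised abelian varieties in characteristic $p$ by the isomorphism class of the $p$-torsion, and in \cite{OortFol} he partitions it by the isomorphism class of the $p$-divisible group. Between the two lie the stratifications by the $p^m$-torsion, which were studied by Vasiu \cite{VasiuLevel}. This article is about their irreducible components.

Let $p$ be a prime, let $k=\overline{\mathbb{F}}_p$, and fix integers $g,m\ge 1$ and $N\ge 3$ with $p\nmid N$. Let $\A_{g,N}$ be the moduli scheme over $\mathbb{F}_p$ of principally polarised abelian varieties $(A,\lambda)$ of dimension $g$ with a symplectic isomorphism $A[N]\simeq(\Z/N\Z)^g\times\mu_N^g$. Its base change $\A$ to $k$ is smooth and irreducible of dimension $d=g(g+1)/2$. The \emph{level $m$ stratum} through $x\in\A(k)$ is the reduced locally closed subscheme $S_m(x)\subset\A$ with
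\[
 S_m(x)(k)=\{y\in\A(k) : (A_y[p^m],\lambda_y)\simeq(A_x[p^m],\lambda_x)\}.
\]
It is the image of the \emph{truncated Igusa variety} $\Ig_m(x)\to\A$, by which we mean the scheme of finite type parametrising isomorphisms
\[
 \iota:(A[p^m],\lambda)\xrightarrow{\ \sim\ }(A_x[p^m],\lambda_x).
\]
Irreducibility of $\Ig_m(x)$ says both that $S_m(x)$ is irreducible and that the monodromy of the $p^m$-torsion along it is as large as possible. For ordinary $x$ and $g=1$ this is Igusa's theorem.

The components of $S_m(x)$ are known in the two extreme cases. For $m=1$ we get the Ekedahl--Oort strata. Those not contained in the supersingular locus are irreducible by Ekedahl--van der Geer \cite{EvdG}, and Harashita \cite{Harashita} counted the components of the others. For $m$ large we get the central leaves, and Chai--Oort \cite{ChaiOort} proved that the non-supersingular ones are irreducible with maximal $p$-adic monodromy. The irreducibility results have been extended to Shimura varieties of Hodge type, by van Hoften \cite{vH} for $m=1$, and by Kret--Shin \cite{KretShin} and van Hoften--Xiao \cite{vHX} for central leaves.

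To our knowledge the intermediate levels have remained open. The arguments for $m=1$ use a finite stratification of a flag space, or of a model with Iwahori level, whose closed strata are normal and modelled on Schubert varieties. For $m\ge2$ there can be infinitely many strata, and we know of no such model for their closures.

\subsection{Main results}
Let $M_x$ be the contravariant Dieudonn\'e module of $A_x[p^\infty]$. We call $x$ \emph{$m$-supersingular} if
\begin{equation}\label{Eq:Criterion}
 F^{2i+1}M_x\subset p^{\,i+1-m}M_x\qquad\text{for all } i\ge 0.
\end{equation}
An $m$-supersingular point is supersingular, but the converse is false in general. There is no restriction on $p$ in our first three theorems.

\begin{mainThm}\label{Thm:Irreducible}
If $x$ is not $m$-supersingular, then $\Ig_m(x)$ and $S_m(x)$ are irreducible, and $S_m(x)$ is not contained in the supersingular locus.
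\end{mainThm}

Note that $\Ig_m(x)$ trivialises all of $A[p^m]$, including its local-local part. The covers of the $p$-rank strata which trivialise the \'etale part were treated by Yu \cite{Yu}. Our second result deals with the remaining strata. For supersingular $x$, let $I$ be the algebraic group over $\Q$ of self quasi-isogenies of $A_x$ preserving $\lambda_x$. It is a definite quaternion unitary group with $I(\afp)\simeq\Sp_{2g}(\afp)$, and we write $K^p(N)\subset I(\afp)$ for the principal congruence subgroup of level $N$.

\begin{mainThm}\label{Thm:Supersingular}
If $x$ is $m$-supersingular, then $S_m(x)$ is contained in the supersingular locus. There is a compact open subgroup $P\subset I(\Q_p)$, independent of $N$, such that the irreducible components of $S_m(x)$ are in bijection with
\[
 I(\Q)\backslash I(\af)/PK^p(N).
\]
Their number is $c\cdot\#\Sp_{2g}(\Z/N\Z)$ for a constant $c>0$ independent of $N$.
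\end{mainThm}

Thus \eqref{Eq:Criterion} fails if and only if the stratum is irreducible for every $N$. We do not compute the group $P$ in general. For $m=1$ it is described in \cite{Harashita}, and for large $m$ it is the automorphism group of $(A_x[p^\infty],\lambda_x)$.

Since Theorem \ref{Thm:Irreducible} is about the Igusa variety and not only the stratum, it controls the $p^m$-torsion over a finite field as a group scheme over that field.

\begin{mainThm}\label{Thm:CohenLenstra}
There is a constant $C=C(g,m,p,N)$ with the following property. Let $q$ be a power of $p$, and let $(H,\lambda)$ be an $\fq$-form of $(A_x[p^m],\lambda_x)$ for some $x\in\A(k)$ that is not $m$-supersingular. Then
\[
 \frac{\#\{y\in\A_{g,N}(\fq) : (A_y[p^m],\lambda_y)\simeq_{\fq}(H,\lambda)\}}{\#\A_{g,N}(\fq)}
 =\frac{1+\epsilon}{\#\Aut_{\fq}(H,\lambda)},\qquad |\epsilon|\le Cq^{-1/2}.
\]
In particular, if $q>C^2$ then every such $(H,\lambda)$ is the $p^m$-torsion of a principally polarised abelian variety over $\fq$.
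\end{mainThm}

This should be compared with the random Dieudonn\'e modules of Cais--Ellenberg--Zureick-Brown \cite{CEZB}. The error is relative and uniform in $H$, so the theorem has content on strata of every codimension.

Level $m$ strata can also be defined on Shimura varieties of Hodge type, see Section \ref{Sec:Hodge}. Following \cite{KretShin}, we call a point \emph{$\Q$-non-basic} if its $\sigma$-conjugacy class has non-basic image in every $\Q$-simple factor of the adjoint group.

\begin{mainThm}\label{Thm:Hodge}
Let $p>2$, and consider the geometric special fibre of the canonical integral model of a Shimura variety of Hodge type with hyperspecial level at $p$. If a level $m$ stratum contains a $\Q$-non-basic point, then its intersection with each connected component of the special fibre is non-empty and irreducible.
\end{mainThm}

The case $m=1$ is due to van Hoften \cite{vH}, under the hypotheses made there. The case of large $m$ is \cite[Theorem B]{KretShin}, which is an input to our proof.

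\subsection{Overview of the proof}
We reduce to a local question about the lifts of $(A_x[p^m],\lambda_x)$ to a polarised $p$-divisible group. Each point of $\Ig_m(x)$ determines such a lift. By the theorem of Chai--Oort, the points that determine a fixed non-supersingular lift form an irreducible set. This set is usually not dense, so the problem is to link different lifts to each other. A similar division into a local problem and a problem about leaves is used for Newton strata in \cite{vHX}.

\subsubsection{} The lifts are parametrised by a coset of a connected subgroup of $\Sp_{2g}(W(k))$. A lift is determined by the reduction of its parameter modulo $p^n$, for a uniform $n$, so that the parameter space may be replaced by an irreducible variety $Z_n$. Using the Kodaira--Spencer isomorphism, we show that every non-empty open subset of $\Ig_m(x)$ realises a non-empty open subset of $Z_n$. Any two non-empty open subsets therefore realise a common lift, see Proposition \ref{Prop:Matching}. At no point do we need the closure of the stratum.

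\subsubsection{} It remains to decide when the generic lift is supersingular. We show in Proposition \ref{Prop:Criterion} that this happens exactly when \eqref{Eq:Criterion} holds, by composing Frobenius with a symplectic transvection and estimating the resulting slopes. If the generic lift is not supersingular, then the two open subsets meet. If it is supersingular, then Proposition \ref{Prop:Matching} shows that $I(\Q_p)$ acts transitively on the components of the corresponding stratum of a Rapoport--Zink space, and we conclude by uniformisation.

\subsection{Outline of the paper}
Section \ref{Sec:Local} contains the local results on Dieudonn\'e modules. In Section \ref{Sec:Charts} we construct smooth charts on the Siegel modular variety and use them to compare open subsets of $\Ig_m(x)$. The four theorems are proved in Section \ref{Sec:Components}.

\section{Lifts of truncated Dieudonn\'e modules}\label{Sec:Local}
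In this section we parametrise the lifts of a polarised Dieudonn\'e module modulo $p^m$. We then show that a bounded truncation of the parameter determines the lift, and we decide when all lifts are supersingular.

\subsection{The space of lifts}

\subsubsection{} \label{Sec:Adapted} Write $W=W(k)$, with Frobenius $\sigma$ and $p$-adic valuation $\val$. Let $\mathsf{G}=\Sp_{2g}$ and let $K_m$ be the kernel of $\mathsf{G}(W)\to\mathsf{G}(W/p^m)$. We write $\mathsf{Q}\subset\mathsf{G}$ for the parabolic subgroup of block lower triangular matrices, $\Sym_g$ for the additive group of symmetric matrices, and
\[
 u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}\quad(b\in\Sym_g),\qquad
 \mu=\begin{pmatrix}1&0\\0&p\end{pmatrix}.
\]
For a smooth affine group scheme $\mathsf{H}$ over $W$, let $L^n\mathsf{H}$ be the smooth algebraic group over $k$ with $L^n\mathsf{H}(R)=\mathsf{H}(W_n(R))$.

A \emph{polarised Dieudonn\'e module} is a Dieudonn\'e module $M$ that is free of rank $2g$ over $W$, with a perfect alternating pairing such that $\langle Fv,w\rangle=\sigma\langle v,Vw\rangle$. A symplectic basis $e_1,\dots,e_g,f_1,\dots,f_g$ of $M$ is \emph{adapted} if the $f_i$ span the kernel of $F$ on $M/pM$. In that case the vectors $Fe_i$ and $p^{-1}Ff_i$ form a symplectic basis, so that
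\[
 F=F_U:=U\mu\sigma\qquad\text{with } U\in\mathsf{G}(W).
\]
We call $U$ the \emph{matrix} of $M$ in this basis. Conversely, each $U\in\mathsf{G}(W)$ defines a polarised Dieudonn\'e module $M_U=(W^{2g},F_U)$.

Two adapted bases differ by an element $h\in\mathsf{G}(W)$ whose reduction lies in $\mathsf{Q}(k)$. Changing the basis by $h$ replaces $U$ by
\begin{equation}\label{Eq:Action}
 h^{-1}U\Phi(h),\qquad\text{where } \Phi(h)=\mu\sigma(h)\mu^{-1}.
\end{equation}
Such an $h$ can be written uniquely as $u(\mathsf{v}\beta)\gamma$ with $\beta\in\Sym_g(W)$ and $\gamma\in\mathsf{Q}(W)$, where $\mathsf{v}$ is the Verschiebung of the Witt vectors. We have
\begin{equation}\label{Eq:Phi}
 \Phi(u(\mathsf{v}\beta))=u(\beta),\qquad
 \Phi\begin{pmatrix}a&0\\c&e\end{pmatrix}=\begin{pmatrix}\sigma(a)&0\\p\sigma(c)&\sigma(e)\end{pmatrix}.
\end{equation}

\subsubsection{} From now on we fix $x\in\A(k)$ and an adapted basis of $M=M_x$, with matrix $U_x$. Let $Z\subset\mathsf{G}(W)$ be the set of $U$ such that the identity map is an isomorphism of Dieudonn\'e modules $M/p^mM\to M_U/p^mM_U$. For $n\ge m$, let $Z_n$ be the image of $Z$ in $L^n\mathsf{G}(k)$.

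\begin{Lem}\label{Lem:Lifts}
We have $Z=U_x\cdot K_m\cdot u(p^{m-1}\Sym_g(W))$. In particular, $Z_n$ is an irreducible closed subvariety of $L^n\mathsf{G}$. Up to isomorphism, the modules $M_U$ with $U\in Z$ are the polarised Dieudonn\'e modules $(M,\kappa F)$ with $\kappa\in K_m$.
\end{Lem}

\begin{proof}
Since $V$ is adjoint to $F$, the condition $U\in Z$ is equivalent to $U\mu\equiv U_x\mu\bmod p^m$. Write $U=U_x\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$. The congruence says that $a\equiv1$ and $c\equiv0$ modulo $p^m$, and that $b\equiv0$ and $e\equiv1$ modulo $p^{m-1}$. The symplectic relations then force $e\equiv1$ and $b\equiv b^t$ modulo $p^m$. This gives the formula for $Z$. It shows that $Z_n$ is a coset of a closed subgroup which is a successive extension of vector groups.

Let $U=U_x\kappa_0u(b)$ with $\kappa_0\in K_m$ and $b\in p^{m-1}\Sym_g(W)$. As $u(b)\mu=\mu u(pb)$, we have $F_U=\kappa_1F\kappa_2$, where $\kappa_1=U_x\kappa_0U_x^{-1}$ and $\kappa_2=u(p\sigma^{-1}(b))$ lie in $K_m$. Thus $\kappa_2$ is an isomorphism from $M_U$ to $(M,\kappa_2\kappa_1F)$. Conversely, $\kappa F=F_{\kappa U_x}$ and $\kappa U_x\in Z$ for all $\kappa\in K_m$.
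\end{proof}

\subsection{Finite determination}
We use the following result of Oort \cite[Proposition 1.6]{OortFol}, see also \cite{LNV} for explicit bounds. Given $h$ and $r$, there is an $n\ge r$ such that for all $p$-divisible groups $X,Y$ of height $h$ over $k$, the restriction to $X[p^r]$ of any homomorphism $X[p^n]\to Y[p^n]$ lifts to a homomorphism $X\to Y$.

\begin{Lem}\label{Lem:Rigidity}
There is an integer $n\ge m$ such that for all $U,U'\in\mathsf{G}(W)$ with $U\equiv U'\bmod p^n$, there is an isomorphism of polarised Dieudonn\'e modules $M_U\to M_{U'}$ that is congruent to the identity modulo $p^m$.
\end{Lem}

\begin{proof}
Choose $n$ as above for $h=2g$ and $r=m+2$. We get a homomorphism of Dieudonn\'e modules $\alpha:M_U\to M_{U'}$ with $\alpha\equiv1\bmod p^{m+2}$. Its adjoint $\alpha^\dagger:M_{U'}\to M_U$ is also a homomorphism of Dieudonn\'e modules, and $\delta=\alpha^\dagger\alpha$ is self-adjoint and congruent to $1$ modulo $p^{m+2}$. The binomial series for $\delta^{-1/2}$ converges, also when $p=2$, to a self-adjoint automorphism of $M_U$ which commutes with $\delta$ and is congruent to $1$ modulo $p^{m+1}$. The map $\alpha\delta^{-1/2}$ preserves the pairings and has the required property.
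\end{proof}

\subsection{Supersingular lifts}
The least level at which the truncation of an unpolarised $p$-divisible group determines its Newton polygon is studied in \cite{NicoleVasiu,LNV}. The next result computes this level for polarised supersingular groups. For a semilinear operator $T$ on $M$, let $\val(T)$ be the largest $e$ with $TM\subset p^eM$. Recall that the slopes of a Frobenius operator $F'$ on $M$ are all at least $\nu$ if and only if $\val(F'^j)-\nu j$ is bounded below. By the symmetry of the slopes, a polarised module is supersingular if and only if this holds for $\nu=1/2$.

\begin{Prop}\label{Prop:Criterion}
The point $x$ is $m$-supersingular if and only if $M_U$ is supersingular for every $U\in Z$.
\end{Prop}

\begin{proof}
By Lemma \ref{Lem:Lifts}, we may work with the operators $\kappa F$ for $\kappa\in K_m$.

Suppose that \eqref{Eq:Criterion} holds. Then $\val(F^j)\ge j/2-m$ for all $j\ge0$; for even $j>0$ this follows from $F^jM\subset F^{j-1}M$. Write $\kappa=1+p^mT$ with $T\in\operatorname{End}_W(M)$. The operator $(\kappa F)^j$ is a sum of terms
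\[
 F^{j_0}(p^mT)F^{j_1}\cdots(p^mT)F^{j_s},\qquad j_0+\dots+j_s=j,
\]
each of valuation at least $j/2-(s+1)m+sm=j/2-m$. Hence $\kappa F$ is supersingular.

Now suppose that \eqref{Eq:Criterion} fails, so that there is an odd $r$ with $m+\val(F^r)<r/2$. If $F$ is not supersingular we take $\kappa=1$, so assume that it is. Put $e=\val(F^r)$. In coordinates, the reduction modulo $p$ of $p^{-e}\langle v,F^rv\rangle$ is $\sum_{i,j}B_{ij}v_iv_j^{p^r}$, where the matrix $B$ is non-zero because the pairing is perfect. These monomials are distinct, so there is a $v\in M$ with $\val\langle v,F^rv\rangle=e$. Let $\kappa\in K_m$ be the transvection $w\mapsto w+p^m\langle v,w\rangle v$, and set
\[
 F'=\kappa F,\qquad c_j=p^m\langle v,F^jv\rangle,\qquad y_j=p^m\langle v,F'^jv\rangle\qquad(j\ge1).
\]
Since $\langle v,v\rangle=0$, we have $(F'-F)w=p^m\langle v,F'w\rangle v$. The identity $F'^j-F^j=\sum_{i=1}^jF^{j-i}(F'-F)F'^{i-1}$ therefore gives
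\[
 F'^jv=F^jv+\sum_{i=1}^j\sigma^{j-i}(y_i)F^{j-i}v.
\]
Pairing with $p^mv$ and putting $y_0=1$, we obtain
\begin{equation}\label{Eq:Recursion}
 y_j=\sum_{l=1}^jc_l\,\sigma^l(y_{j-l})\qquad(j\ge1).
\end{equation}

Let $\nu=\inf_l\val(c_l)/l$. Taking $l=r$ shows that $\nu<1/2$. Because $F$ is supersingular, $\val(c_l)-l/2$ is bounded below. The infimum is therefore attained, and only at finitely many $l$; let $l_0$ be the largest of these. Induction using \eqref{Eq:Recursion} shows that $\val(y_j)\ge\nu j$ for all $j$, and equality holds for $j=0$.

We claim that equality holds for infinitely many $j$. If not, let $j_0$ be the largest such index and consider \eqref{Eq:Recursion} for $j=j_0+l_0$. The term with $l=l_0$ has valuation exactly $\nu j$. The terms with $l>l_0$ have larger valuation by the choice of $l_0$, and those with $l<l_0$ have larger valuation by the choice of $j_0$. Thus $\val(y_j)=\nu j$, which is a contradiction.

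It follows that $\val(F'^j)\le\nu j-m$ for infinitely many $j$. Since $\nu<1/2$, the operator $F'$ is not supersingular.
\end{proof}

\section{Comparing open subsets}\label{Sec:Charts}
In this section we show that any two non-empty open subsets of $\Ig_m(x)$ contain points that define the same lift of $(A_x[p^m],\lambda_x)$.

\subsection{Smooth charts}
We need a variant of the smoothness results of Wedhorn \cite{Wedhorn} and Lau \cite{Lau}. We give a direct proof, which covers $p=2$.

\subsubsection{} \label{Sec:Chart} Let $y\in\A(k)$, and let $S=\operatorname{Spec}R$ be an affine open neighbourhood of $y$ with \'etale coordinates $t_1,\dots,t_d$ vanishing at $y$. Lift $R$ and the $t_j$ to a $p$-adically complete, formally smooth $W$-algebra $\tilde R$, with the Frobenius lift $t_j\mapsto t_j^p$. There is a unique Frobenius-equivariant map $\tilde R\to W(R)$ lifting the identity of $R$, and it sends $t_j$ to its Teichm\"uller representative $[t_j]$.

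Let $\mathbb{M}$ be the first crystalline cohomology of the universal abelian scheme, evaluated on $\tilde R$. It carries a connection, a horizontal Frobenius and a horizontal perfect alternating pairing. After shrinking $S$, choose a symplectic basis of $\mathbb{M}$ whose last $g$ vectors span the Hodge filtration modulo $p$. Multiplying by a constant matrix, we can arrange that it specialises to any given adapted basis of $M_y$. In this basis Frobenius has matrix $U\mu$ with $U\in\mathsf{G}(\tilde R)$, and $U$ defines a morphism $S\to L^n\mathsf{G}$ for every $n$. In view of \eqref{Eq:Action}, we define
\begin{align*}
 \Psi_n:S\times L^n\Sym_g\times L^n\mathsf{Q}&\longrightarrow L^n\mathsf{G},\\
 (s,\beta,\gamma)&\longmapsto\gamma^{-1}u(-\mathsf{v}\beta)\,U(s)\,u(\beta)\Phi(\gamma),
\end{align*}
with $\Phi(\gamma)$ given by the formula in \eqref{Eq:Phi}. On $k$-points, $\Psi_n$ records the matrix of $M_s$ modulo $p^n$ in a varying adapted basis.

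\begin{Lem}\label{Lem:Smooth}
The morphism $\Psi_n$ is smooth at $(y,0,1)$.
\end{Lem}

\begin{proof}
Source and target are smooth, so it suffices to show that the tangent map is surjective. Let $U_y\in\mathsf{G}(W)$ be the value of $U$ at the lift $t=0$ of $y$, and let $C_j\in\Lie\mathsf{G}$ be the matrix of $\nabla_{\partial/\partial t_j}$ at that point. Since $t_j^p\in(t)^2$, the horizontality of Frobenius gives
\[
 U\equiv\Bigl(1-\sum_jt_jC_j\Bigr)U_y\pmod{(t)^2}.
\]
The Kodaira--Spencer map is an isomorphism, which means that the images of the $C_j$ form a basis of $\mathfrak{s}=(\Lie\mathsf{G}/\Lie\mathsf{Q})\otimes k=\Sym_g(k)$.

The kernel of $W_n(k[\varepsilon])\to W_n(k)$ is the square-zero ideal $\bigoplus_{i=0}^{n-1}\mathsf{v}^i[k\varepsilon]$. It is killed by $\sigma$, and each summand is a $W$-submodule. Thus the Lie algebras of $L^n\mathsf{G}$, $L^n\mathsf{Q}$ and $L^n\Sym_g$ are graded by $i$, conjugation by $U_y$ preserves the grading, and $\gamma\mapsto\Phi(\gamma)$ has zero derivative.

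Translate the tangent space of the target to the identity by right multiplication with $U_y^{-1}$. Varying $\gamma$ produces all of $\Lie L^n\mathsf{Q}$, and the quotient by this subspace is $\mathfrak{s}^n$. A tangent vector $(a_j)$ of $S$ and a tangent vector $(\beta_i)_{0\le i<n}$ of $L^n\Sym_g$ map to the element of $\mathfrak{s}^n$ with components
\[
 -\sum_ja_jC_j+T_0\beta_0\quad(i=0),\qquad -\beta_{i-1}+T_i\beta_i\quad(1\le i<n).
\]
Here the endomorphisms $T_i$ of $\mathfrak{s}$ are induced by conjugation by $U_y$. To reach a given element of $\mathfrak{s}^n$, set $\beta_{n-1}=0$, solve successively for $\beta_{n-2},\dots,\beta_0$, and finally solve for the $a_j$.
\end{proof}

\subsection{Points with the same lift}

\subsubsection{} \label{Sec:Y} A point $z=(y,\iota)\in\Ig_m(x)(k)$ transports our fixed basis of $M_x$ to a symplectic basis of $M_y/p^mM_y$. This lifts to a symplectic basis of $M_y$ because $\mathsf{G}$ is smooth, and any such lift is adapted. We call these bases \emph{compatible with $z$}; their matrices lie in $Z$.

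Choose a chart as in Section \ref{Sec:Chart} whose basis at $y$ is compatible with $z$. For $n\ge m$, put $Y_n=\Psi_n^{-1}(Z_n)$, which contains $(y,0,1)$. Over the perfection $Y_n^{\perf}$, the basis of $\mathbb{M}$ modified by $u(\mathsf{v}\beta)\gamma$ identifies the Dieudonn\'e module of the universal $p^m$-torsion with the constant module $M_x/p^mM_x$. This identification respects $F$, $V$ and the pairing. By a theorem of Gabber, see \cite[Section 6]{Lau}, the Dieudonn\'e functor on finite locally free commutative $p$-group schemes over a perfect ring is fully faithful. We therefore get a morphism
\[
 \rho_n:Y_n^{\perf}\to\Ig_m(x),\qquad\rho_n(y,0,1)=z.
\]
By construction, for every $w\in Y_n(k)$ there is a basis compatible with $\rho_n(w)$ whose matrix reduces to $\Psi_n(w)$ modulo $p^n$.

\begin{Lem}\label{Lem:Dimension}
The scheme $\Ig_m(x)$ is equidimensional of dimension $d$.
\end{Lem}

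\begin{proof}
We compute the dimension at $z$, using $n=m$. We have $\dim Z_m=d$ by Lemma \ref{Lem:Lifts}, and $\dim L^m\Sym_g+\dim L^m\mathsf{Q}=\dim L^m\mathsf{G}$. By Lemma \ref{Lem:Smooth}, the dimension of $Y_m$ at $(y,0,1)$ is $2d$. A point $(s,\beta,\gamma)$ with values in a perfect ring lies in $Y_m$ exactly when the reduction of $u(\mathsf{v}\beta)\gamma$ modulo $p^m$ defines a point of $\Ig_m(x)$ above $s$. Giving this reduction amounts to giving $\gamma$ and all Witt components of $\beta$ but the last. Thus $Y_m^{\perf}$ is the perfection of $\Ig_m(x)|_S\times\mathbb{A}^d$, and the lemma follows.
\end{proof}

\begin{Prop}\label{Prop:Matching}
Let $O_1,O_2\subset\Ig_m(x)$ be non-empty open subsets. Then there are points $(y_i,\iota_i)\in O_i(k)$ and an isomorphism
\[
 \xi:(A_{y_2}[p^\infty],\lambda_{y_2})\to(A_{y_1}[p^\infty],\lambda_{y_1})\qquad\text{with}\qquad\iota_1\circ\xi[p^m]=\iota_2.
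\]
If $x$ is not $m$-supersingular, then the $y_i$ can be chosen non-supersingular.
\end{Prop}

\begin{proof}
Fix $n$ as in Lemma \ref{Lem:Rigidity}. For $i=1,2$, choose $z\in O_i(k)$ and form $Y_n$ and $\rho_n$ as in Section \ref{Sec:Y}. The points of $\rho_n^{-1}(O_i)$ at which $\Psi_n$ is smooth form an open subset of $Y_n$, which is non-empty by Lemma \ref{Lem:Smooth}. The morphism $Y_n\to Z_n$ is a base change of $\Psi_n$, so it maps this subset onto a non-empty open subset $\Omega_i\subset Z_n$.

By Lemma \ref{Lem:Rigidity}, the Newton polygon of $M_U$ depends only on $U$ modulo $p^n$. Since $Z_n$ is affine and $\mathsf{G}$ is smooth, the tautological matrix on $Z_n^{\perf}$ lifts to the full ring of Witt vectors, and so defines an $F$-crystal. Grothendieck's specialisation theorem \cite[Theorem 2.3.1]{Katz} shows that the non-supersingular points form an open subset of $Z_n$. If $x$ is not $m$-supersingular, let $\Omega_0$ be this open subset, which is non-empty by Proposition \ref{Prop:Criterion}. Otherwise let $\Omega_0=Z_n$.

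As $Z_n$ is irreducible, the intersection $\Omega_0\cap\Omega_1\cap\Omega_2$ contains a $k$-point $\overline U$. There are then points $(y_i,\iota_i)\in O_i(k)$ with compatible bases whose matrices $U_i$ reduce to $\overline U$. Lemma \ref{Lem:Rigidity} gives an isomorphism of polarised Dieudonn\'e modules $M_{y_1}\to M_{y_2}$ that matches the two bases modulo $p^m$. The corresponding isomorphism $\xi$ of $p$-divisible groups satisfies $\iota_1\circ\xi[p^m]=\iota_2$. The last assertion holds because $\overline U\in\Omega_0$.
\end{proof}

\section{Proof of the main theorems}\label{Sec:Components}

\subsection{Non-supersingular strata}
For $y\in\A(k)$, let $C(y)\subset\A$ be the central leaf through $y$. It is smooth by \cite{OortFol}. Let $\Ig_\infty(y)$ be the perfect scheme parametrising points of $\A$ together with an isomorphism $(A[p^\infty],\lambda)\simeq(A_y[p^\infty],\lambda_y)$. It is a pro-\'etale torsor over $C(y)^{\perf}$ for the profinite group $\Aut(A_y[p^\infty],\lambda_y)$. Our global input is the following theorem.

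\begin{Thm}[{\cite[Theorems 4.1 and 5.6]{ChaiOort}}]\label{Thm:ChaiOort}
If $y$ is not supersingular, then $C(y)$ is irreducible and the monodromy homomorphism $\pi_1(C(y),y)\to\Aut(A_y[p^\infty],\lambda_y)$ is surjective.
\end{Thm}

The finite layers of $\Ig_\infty(y)\to C(y)^{\perf}$ are then connected and normal. Hence $\Ig_\infty(y)$ is irreducible.

\begin{proof}[Proof of Theorem \ref{Thm:Irreducible}]
Let $O_1,O_2\subset\Ig_m(x)$ be non-empty open subsets, and choose $(y_i,\iota_i)$ and $\xi$ as in Proposition \ref{Prop:Matching}, with $y_1$ not supersingular. Consider the morphism
\[
 \Ig_\infty(y_1)\to\Ig_m(x),\qquad(y,\zeta)\mapsto(y,\iota_1\circ\zeta[p^m]).
\]
The inverse image of $O_1$ contains $(y_1,\mathrm{id})$ and that of $O_2$ contains $(y_2,\xi)$. These two open subsets of the irreducible scheme $\Ig_\infty(y_1)$ meet, so $O_1\cap O_2\ne\emptyset$. Thus $\Ig_m(x)$ is irreducible. So is its image $S_m(x)$, which contains the non-supersingular point $y_1$.
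\end{proof}

\subsection{Supersingular strata}

\subsubsection{} Suppose that $x$ is supersingular. Let $\mathcal{M}$ be the reduced scheme underlying the Rapoport--Zink space of principally polarised $p$-divisible groups with a quasi-isogeny to $A_x[p^\infty]$ that preserves the polarisations. Its $k$-points are the self-dual Dieudonn\'e lattices in $M_x[1/p]$, and $I(\Q_p)$ is the automorphism group of this polarised isocrystal. The scheme $\mathcal{M}$ is locally of finite type with projective irreducible components, see \cite[Proposition 2.32]{RZ}. By \cite[Theorem 6.30]{RZ}, the supersingular locus of $\A$ is isomorphic to
\begin{equation}\label{Eq:Uniformisation}
 I(\Q)\backslash\bigl(\mathcal{M}\times I(\afp)/K^p(N)\bigr).
\end{equation}
Since $N\ge3$, the action of $I(\Q)$ is free and the quotient map is \'etale.

\begin{proof}[Proof of Theorem \ref{Thm:Supersingular}]
Every point of $S_m(x)(k)$ has a Dieudonn\'e module of the form $M_U$ with $U\in Z$, so the first assertion follows from Proposition \ref{Prop:Criterion}. Let $\mathcal{M}_m\subset\mathcal{M}$ be the inverse image of $S_m(x)$. It is stable under $I(\Q_p)$ and independent of $N$. By \eqref{Eq:Uniformisation}, the set of irreducible components of $S_m(x)$ is
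\[
 I(\Q)\backslash\bigl(\operatorname{Irr}(\mathcal{M}_m)\times I(\afp)/K^p(N)\bigr).
\]

We claim that $I(\Q_p)$ acts transitively on $\operatorname{Irr}(\mathcal{M}_m)$. Let $T_1,T_2$ be components, and let $T_i^\circ\subset T_i$ be the set of points lying on no other component. It is non-empty and open in $\mathcal{M}_m$, so its image in $S_m(x)$ is non-empty and open. Apply Proposition \ref{Prop:Matching} to the inverse images of these two sets in $\Ig_m(x)$. We find lattices $M_i\in T_i^\circ(k)$ that are isomorphic as polarised Dieudonn\'e modules. An isomorphism extends to an element $j\in I(\Q_p)$ with $jM_1=M_2$. Since $T_2$ is the only component through $M_2$, we get $jT_1=T_2$.

Let $P$ be the stabiliser of $T_1$. As $T_1$ is quasi-compact, there is an $a\ge0$ such that all lattices in $T_1(k)$ lie between $p^aM_x$ and $p^{-a}M_x$. This shows that $P$ is bounded. It also shows that $P$ contains every element of $I(\Q_p)$ that preserves $M_x$ and is congruent to $1$ modulo $p^{2a}$. So $P$ is compact and open, and we obtain the stated bijection.

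Finally, the intersection of $I(\Q)$ with a conjugate of $PK^p(N)$ is finite because $I(\mathbb{R})$ is compact, and it is then trivial because $N\ge3$. The number of double cosets is therefore $\operatorname{vol}(I(\Q)\backslash I(\af))/\operatorname{vol}(PK^p(N))$, which is proportional to $[K^p(1):K^p(N)]=\#\Sp_{2g}(\Z/N\Z)$.
\end{proof}

\subsection{Consequences over finite fields}

\begin{proof}[Proof of Theorem \ref{Thm:CohenLenstra}]
Let $\Ig(H)\to\A_{g,N}\otimes\fq$ be the scheme of isomorphisms from $(A[p^m],\lambda)$ to $(H,\lambda)$. Its base change to $k$ is isomorphic to $\Ig_m(x)$. It is thus geometrically irreducible of dimension $d$, by Theorem \ref{Thm:Irreducible} and Lemma \ref{Lem:Dimension}.

The schemes $\Ig_m(x)$ for $x\in\A(k)$ are the fibres of a single separated morphism of finite type, namely the projection to the second factor of the isomorphism scheme over $\A\times\A$. Fix a prime $\ell\ne p$. By constructibility of higher direct images with compact support, the sum of the dimensions of the groups $H^i_c(\Ig_m(x),\Q_\ell)$ is bounded by a constant $B$ independent of $x$. The group $H^{2d}_c$ is one-dimensional, with Frobenius eigenvalue $q^d$. The trace formula and Deligne's bounds \cite[Th\'eor\`eme 3.3.1]{Deligne} give
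\[
 |\#\Ig(H)(\fq)-q^d|\le Bq^{d-1/2}.
\]
An estimate of the same form holds for $\#\A_{g,N}(\fq)$. The fibre of $\Ig(H)(\fq)\to\A_{g,N}(\fq)$ over $y$ is a torsor for $\Aut_{\fq}(H,\lambda)$ if $(A_y[p^m],\lambda_y)\simeq_{\fq}(H,\lambda)$, and it is empty otherwise. Dividing the two estimates proves the formula whenever $\A_{g,N}(\fq)$ is non-empty, which is when its left-hand side is defined. After enlarging $C$, this is the case for all $q>C^2$, and the last assertion follows.
\end{proof}

\subsection{Shimura varieties of Hodge type}\label{Sec:Hodge}

\subsubsection{} Let $p>2$, let $(G,X)$ be a Shimura datum of Hodge type, and let $\mathcal{G}$ be a reductive model of $G$ over $\Z_p$. Let $\Sh$ be the perfection of the geometric special fibre of the canonical integral model of level $\mathcal{G}(\Z_p)U^p$, with $U^p$ sufficiently small. In this subsection we write $K=\mathcal{G}(W)$ and $K_m=\ker(K\to\mathcal{G}(W/p^m))$, and $\mu$ denotes the minuscule cocharacter that gives the relative position of Frobenius.

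The Dieudonn\'e module of $x\in\Sh(k)$ with its crystalline tensors defines an element $b_x\in K\mu(p)K$, up to $\sigma$-conjugation by $K$. The central leaf $C(x)$ is the locus where this class is constant, and it is the perfection of a smooth variety. The level $m$ stratum $S_m(x)$ is the locus of $y$ such that some $K$-$\sigma$-conjugate of $b_y$ lies in $K_mb_xK_m$, cf.\ \cite{VasiuLevel}. We use the following three results.
\begin{enumerate}
\item For all sufficiently large $n$ and all $b\in K\mu(p)K$, every element of $K_nb$ is $K$-$\sigma$-conjugate to $b$. This is Vasiu's crystalline boundedness principle \cite[Main Theorem A]{VasiuCBP}.
\item For $n\ge2$ and $n'\gg n$, the rule $y\mapsto b_y$ is induced by a perfectly smooth morphism from $\Sh$ to the stack of restricted shtukas
\[
 \mathcal{X}_n=\bigl[(K_n\backslash K\mu(p)K)/\operatorname{Ad}_\sigma(K/K_{n'})\bigr].
\]
This is due to Hoff \cite[Corollary 2.57]{Hoff}; we use it in the form stated in \cite[Section 3.1]{vH}.
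\item If $y$ is $\Q$-non-basic, then $C(y)\to\Sh$ induces a bijection on connected components. This is \cite[Theorem B]{KretShin}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Thm:Hodge}]
Choose $n\ge\max(m,2)$ as in (1), so that the non-empty fibres of $\Sh\to\mathcal{X}_n$ over $k$-points are the central leaves. The group $(K_m\times K_m)\rtimes K$ acts on $K_n\backslash K\mu(p)K$ by left and right multiplication and $\sigma$-conjugation, through a connected quotient of finite dimension. The orbit of $K_nb_x$ is locally closed and irreducible. It defines an irreducible locally closed substack $\mathcal{Z}\subset\mathcal{X}_n$ whose inverse image is $S_m(x)$. By (2), the map $S_m(x)\to\mathcal{Z}$ is open.

Let $O_0\subset S_m(x)$ be the $\Q$-non-basic locus. It is non-empty by assumption, and open by the semicontinuity theorem \cite[Theorem 3.6]{RR}. Let $\Sh^0$ be a connected component of $\Sh$. Since $O_0$ is a union of central leaves, (3) shows that $S_m(x)\cap\Sh^0$ is non-empty.

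Let $O_1,O_2$ be non-empty open subsets of $S_m(x)\cap\Sh^0$. The images of $O_0$, $O_1$ and $O_2$ in $\mathcal{Z}$ are non-empty and open, so they have a $k$-point in common. The corresponding central leaf $C(y)\subset S_m(x)$ is $\Q$-non-basic and meets both $O_1$ and $O_2$. By (3), the intersection $C(y)\cap\Sh^0$ is connected. It is also normal, and hence irreducible. Therefore $O_1\cap O_2\ne\emptyset$, which proves that $S_m(x)\cap\Sh^0$ is irreducible.
\end{proof}

\end{document}
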